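\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\DDT}{DDT}
\DeclareMathOperator{\GammaL}{\Gamma L}

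\begin{document}

\title{Determinantal trinomials with low differential uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $q=2^d>2$ and every $\ell\ge 2$ we construct quadratic trinomials on
$\F_{q^\ell}$ whose nonzero derivatives are all $q$-to-one. They have the extended
Walsh spectrum of the Gold functions, but are CCZ-inequivalent to them as soon as
$\ell\geq 7$, also when $\ell$ is prime. In particular, we obtain differentially
$4$-uniform functions inequivalent to Gold functions in every even dimension
$n\ge 14$. The underlying alternating maps exist over every finite field with more
than two elements, and they give maximum alternating rank-metric codes different
from those of Delsarte and Goethals in every odd dimension $\ell\ge7$. For
$\ell\ge15$ we determine all equivalences inside the family.
\end{abstract}

\maketitle
\noindent\textbf{Keywords:} Differential uniformity, Gold functions, CCZ-equivalence,
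alternating rank-metric codes

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a function $F\colon\F_2^n\to\F_2^n$, let $\DDT_F(a,b)$ count the solutions of
$F(x+a)+F(x)=b$. The largest of these numbers with $a\neq0$ is the differential
uniformity $\Delta_F$, which measures how well $F$ resists differential
cryptanalysis. Functions with $\Delta_F=2$ are called almost perfect nonlinear
(APN). For background, see~\cite{Carlet}.

The basic quadratic examples are the Gold functions $x^{2^k+1}$ on
$\F_{2^n}$~\cite{Gold}. Their nonzero derivatives are $2^d$-to-one, where
$d=\gcd(k,n)$. G\"olo\u{g}lu and K\"olsch~\cite{GK} gave functions in three
variables with the same property, for every $d$ and $n/d$ divisible by three, and
found APN permutations among them. Their APN functions were classified up to
equivalence in~\cite{MLH}. Constructions in two, three or four variables over a
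large subfield are by now numerous, see for
instance~\cite{BCL1,BTT,GKbi,Taniguchi}, but they require $n/d$ to be even or
divisible by three. Whether such constructions have analogues in more variables is
asked in~\cite{BS}. When $n/d$ is coprime to six, the only other quadratic family we
know is $x^3+\tr(x^9)$~\cite{BCL2}, which is confined to $d=1$.

In this paper we give a construction that works for every $d\ge2$, with no
divisibility condition on $n/d$.

\subsection{Notions of equivalence}

Two functions $F,G\colon\F_2^n\to\F_2^n$ are \emph{EA-equivalent} if
$G\circ M_2+M_1\circ F$ is affine for some affine bijections $M_1,M_2$. They are
\emph{CCZ-equivalent} if an affine bijection of $\F_2^{2n}$ carries the graph of one
to the graph of the other. The first relation implies the second, and both preserve
$\Delta_F$.

Let $V$ be a finite vector space of characteristic $p$. Two biadditive maps
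$B,B'\colon V\times V\to V$ are \emph{equivalent} if
\begin{equation}\label{eq:equiv}
 B'(M_2x,M_2y)=M_1B(x,y)\qquad(x,y\in V)
\end{equation}
for additive bijections $M_1,M_2$ of $V$. We write $\Aut(B)$ for the group of all
$M_2$ that occur in~\eqref{eq:equiv} when $B'=B$. The \emph{polar form} of a
quadratic function $F$ is $F(x+y)+F(x)+F(y)+F(0)$. Two quadratic functions are
EA-equivalent exactly when their polar forms are equivalent.

\subsection{Quadratic functions and alternating maps}

Throughout, $q=p^d$ with $p$ prime, $\ell\geq 2$ and $n=d\ell$. We put $\K=\F_q$ and
$\LL=\F_{q^\ell}$, and let $\N$ and $\Tr$ be the norm and trace of $\LL/\K$.

\begin{definition}
An alternating $\K$-bilinear map $B\colon\LL\times\LL\to\LL$ is \emph{nonsingular}
if $B(x,y)=0$ holds only when $x$ and $y$ are linearly dependent over $\K$.
\end{definition}

Suppose that $p=2$ and that the polar form of a quadratic function $F$ on $\LL$ is
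$\K$-bilinear. Then $\Delta_F\geq q$. Equality holds exactly when the polar form is
nonsingular, and then $\DDT_F(a,b)\in\{0,q\}$ for all $a\neq0$. Thus nonsingular maps
are the $q$-analogue of quadratic APN functions.

Let $\sigma$ generate $\Gal(\LL/\K)$. For $z\in\LL$ and $i\in\Z$ we abbreviate
$z_i=\sigma^i(z)$, and for variables $x,y\in\LL$ we put
\[
 [i,j]=x_iy_j-x_jy_i .
\]
The classical nonsingular maps are the \emph{Gold maps} $G_\sigma(x,y)=[0,1]$. For
$p=2$ they are the polar forms of the Gold functions with differential uniformity $q$.

\subsection{Main results}

For $u\in\LL^\times$ define
\begin{equation}\label{eq:B}
 B_{\sigma,u}(x,y)=[1,2]-u_0\,[-1,1]+u_0u_{-1}\,[-2,-1].
\end{equation}
If $p=2$, this is the polar form of the trinomial
\begin{equation}\label{eq:F}
 F_{\sigma,u}(x)=x^{\sigma+\sigma^2}+u\,x^{\sigma+\sigma^{-1}}
 +u^{1+\sigma^{-1}}x^{\sigma^{-1}+\sigma^{-2}} .
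\end{equation}
We call $u\in\LL^\times$ \emph{admissible} if $\N(u)\neq1$. Admissible elements exist
if and only if $q>2$.

\begin{theorem}\label{thm:main}
If $u$ is admissible, then $B_{\sigma,u}$ is nonsingular. In particular, for $p=2$
the function $F_{\sigma,u}$ has differential uniformity $q$.
\end{theorem}

For example, let $\omega\in\F_4\setminus\F_2$ and $3\nmid\ell$. Taking $q=4$,
$\sigma(x)=x^4$, $u=\omega$ and applying $\sigma^2$ to~\eqref{eq:F} shows that
\[
 x^{320}+\omega x^{68}+\omega^2x^5
\]
is differentially $4$-uniform on $\F_{4^\ell}$.

Next we determine the ranks of the components. Let $\tr$ be the absolute trace. For
$p=2$, the Walsh transform of $F$ is
$W_F(a,c)=\sum_{x\in\LL}(-1)^{\tr(cF(x)+ax)}$.

\begin{theorem}\label{thm:walsh}
Let $u$ be admissible and $c\in\LL^\times$. The radical of the alternating form
$\Tr(cB_{\sigma,u}(x,y))$ has $\K$-dimension
\[
 r(c)=\begin{cases}
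 1&\text{if $\ell$ is odd,}\\
 2&\text{if $\ell$ is even and $c$ is a $(q+1)$-st power,}\\
 0&\text{otherwise.}
 \end{cases}
\]
Hence, for $p=2$, every nonzero value $W_{F_{\sigma,u}}(a,c)$ equals
$\pm2^{(n+dr(c))/2}$.
\end{theorem}

These are the same ranks as for the Gold maps. When $q=4$ and $\ell$ is odd, the
nonlinearity is $2^{n-1}-2^{n/2}$, the best known value in even dimension.
Nevertheless the functions are not Gold functions in disguise.

\begin{theorem}\label{thm:gold}
Let $\ell\ge7$ and let $u$ be admissible. Then $B_{\sigma,u}$ is not equivalent to a
Gold map. For $p=2$, the function $F_{\sigma,u}$ is not CCZ-equivalent to any function
$x^{2^k+1}$.
\end{theorem}

Let $\ell$ be odd. Delsarte and Goethals~\cite{DG} showed that a set of alternating
forms on $\K^\ell$ whose differences all have rank $\ell-1$ has at most $q^\ell$
elements. They attained this bound with the components of a Gold map. An equivalence
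between two linear codes of this size induces an equivalence~\eqref{eq:equiv} between
the corresponding alternating maps, so Theorems~\ref{thm:walsh} and~\ref{thm:gold}
have the following consequence.

\begin{corollary}\label{cor:codes}
Let $q>2$ be any prime power, let $\ell\ge7$ be odd, and let $u$ be admissible. Then
$\{\Tr(cB_{\sigma,u}) : c\in\LL\}$ is a $\K$-linear maximum alternating rank-metric
code of minimum distance $\ell-1$. It is inequivalent to every Delsarte--Goethals
code $\{\Tr(cG_{\sigma'}):c\in\LL\}$.
\end{corollary}

Our last result solves the equivalence problem for the family. Let $\E$ be the fixed
field of $\sigma^3$. Thus $\E=\F_{q^3}$ if $3\mid\ell$, and $\E=\K$ otherwise. Put
$\nu(u)=\N_{\LL/\E}(u)$. We call two elements of $\E$ \emph{conjugate} if they lie in
the same orbit of $\Aut(\E)$.

\begin{theorem}\label{thm:class}
Let $\ell\ge15$, let $\sigma,\sigma'$ generate $\Gal(\LL/\K)$, and let $u,u'$ be
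admissible.
\begin{enumerate}[(i)]
\item The maps $B_{\sigma,u}$ and $B_{\sigma',u'}$ are equivalent if and only if there
is $\epsilon\in\{1,-1\}$ such that $\sigma'=\sigma^\epsilon$ and $\nu(u')$ is
conjugate to $\nu(u)^\epsilon$.
\item The group $\Aut(B_{\sigma,u})$ consists of the maps $x\mapsto a\rho(x)$ with
$a\in\LL^\times$, $\rho\in\Aut(\LL)$ and $\rho(u)a_2=ua_{-1}$. Its order is at most
$(|\E|-1)n$.
\item Let $p=2$. Every quadratic function CCZ-equivalent to $F_{\sigma,u}$ is
EA-equivalent to it. In particular, \textup{(i)} is also the criterion for
CCZ-equivalence of $F_{\sigma,u}$ and $F_{\sigma',u'}$.
\end{enumerate}
\end{theorem}

The family therefore splits into exactly $h\,\varphi(\ell)/2$ classes, where $h$ is
the number of conjugacy classes of elements $\nu\in\E^\times$ with
$\N_{\E/\K}(\nu)\ne1$. In particular $h\geq(q-2)/d$. For $q=4$ we have $h=1$ if
$3\nmid\ell$, and $h=7$ if $3\mid\ell$.

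We stress what is not achieved. There is no admissible $u$ for $q=2$, so we obtain no
APN function, and we do not claim that our functions are permutations. The existence
of APN permutations in even dimension $n>6$ is not affected by our results.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:walsh}}

Each proof rests on one identity, and each uses admissibility only through a norm
computation.

\subsection{The derivatives}

\begin{lemma}\label{lem:factor}
For $x,y\in\LL$, put $S=x_0[1,2]-u_0x_1[-1,0]$. Then
\[
 x\,B_{\sigma,u}(x,y)=S-u\,\sigma^{-1}(S).
\]
\end{lemma}

\begin{proof}
We have $\sigma^{-1}(S)=x_{-1}[0,1]-u_{-1}x_0[-2,-1]$. Hence
\[
 S-u\sigma^{-1}(S)
 =x_0[1,2]-u_0\bigl(x_1[-1,0]+x_{-1}[0,1]\bigr)+u_0u_{-1}x_0[-2,-1].
\]
In $x_1[-1,0]+x_{-1}[0,1]$ the two terms containing $y_0$ cancel, and what remains is
$x_0[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
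The map $B_{\sigma,u}$ is alternating and $\K$-bilinear. Suppose that $x\ne0$ and
$B_{\sigma,u}(x,y)=0$. Lemma~\ref{lem:factor} gives $S=u\sigma^{-1}(S)$, and so
$\N(S)=\N(u)\N(S)$. Since $\N(u)\neq1$, we get $S=0$. With $D=[0,1]$, this reads
\[
 x\,\sigma(D)=u\,\sigma(x)\,\sigma^{-1}(D).
\]
Taking norms again gives $\N(x)\N(D)=\N(u)\N(x)\N(D)$, so $D=0$. Thus $y/x$ is fixed
by $\sigma$ and lies in $\K$.
\end{proof}

\subsection{The components}

Every component of $B_{\sigma,u}$ turns out to be a component of a Gold map, after a
change of variables that depends on the component.

\begin{lemma}\label{lem:component}
Let $u$ be admissible and $c\in\LL^\times$. The $\K$-linear map
$M_c(x)=c_0x_1-u_1c_1x_0$ is bijective, and
\[
 \Tr\bigl(cB_{\sigma,u}(x,y)\bigr)=\Tr\bigl(c_1^{-1}G_\sigma(M_cx,M_cy)\bigr).
\]
\end{lemma}

\begin{proof}
If $M_c(x)=0$, then $\N(c)\N(x)=\N(u)\N(c)\N(x)$, so $x=0$. Next, we have
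$\sigma(M_cx)=c_1x_2-u_2c_2x_1$ and $[1,1]=0$. Expanding gives
\[
 c_1^{-1}G_\sigma(M_cx,M_cy)=c_0[1,2]-c_1u_1[0,2]+c_2u_2u_1[0,1].
\]
The three summands are the images of the three summands of $cB_{\sigma,u}(x,y)$ under
$\id$, $\sigma$ and $\sigma^2$, respectively. So the traces agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walsh}]
By Lemma~\ref{lem:component} it suffices to find the radical of $\Tr(bG_\sigma)$ for
$b=c_1^{-1}$. We recall the standard computation. An element $z$ lies in this radical
if and only if $b_0z_0=b_1z_2$. For $z\neq0$ this says that $bz_0z_1\in\K$. The ratio
of two nonzero solutions is fixed by $\sigma^2$, so the radical has dimension at most
$\gcd(2,\ell)$. Since alternating forms have even rank, the dimension is $1$ for odd
$\ell$, and $0$ or $2$ for even $\ell$.

Let $\ell$ be even. The endomorphism of the cyclic group $\LL^\times/\K^\times$
induced by $z\mapsto z_0z_1$ has kernel $\F_{q^2}^\times/\K^\times$, of order $q+1$.
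Its image is therefore the subgroup of index $q+1$. As every element of $\K^\times$ is
a $(q+1)$-st power, the radical is nonzero exactly when $b$ is a $(q+1)$-st power.
This holds exactly when $c$ is one.

Finally, let $p=2$. The polar form of $\tr(cF_{\sigma,u})$ has the same radical, whose
dimension over $\F_2$ is $dr(c)$. The nonzero Walsh values of a quadratic Boolean
function with a radical of dimension $s$ are $\pm2^{(n+s)/2}$.
\end{proof}

\section{Comparison to existing constructions}\label{sec:comparison}

The closest earlier work is that of Nagy and Zhou~\cite{NZ}, who disproved
Kaplansky's conjecture on five-dimensional semifields. For $q\equiv1\pmod3$,
$\gcd(\ell,6)=1$, $\ell\geq5$ and $w^2-w+1=0$, they showed that
\[
 x_1y_2+x_1y_{-1}+x_{-2}y_{-1}+w\,(x_2y_1+x_{-1}y_1+x_{-1}y_{-2})
\]
has no zero divisors. They did so by factoring its matrix into weighted shifts. Our
choice of six monomials and the idea of looking for such a factorization both come
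from their paper.

The two constructions have a common degenerate member. Setting $w=-1$ in their formula
gives $B_{\sigma,1}$, and
\[
 \Tr\bigl(zB_{\sigma,1}(x,y)\bigr)=
 \Tr\det\begin{pmatrix}z_0&z_1&z_2\\x_0&x_1&x_2\\y_0&y_1&y_2\end{pmatrix}
\]
is an alternating trilinear form. This explains our title. Nagy and Zhou deform this
form so that it keeps its cyclic symmetry and stops being alternating. We deform it so
that it stays alternating in $x$ and $y$ and loses its cyclic symmetry. Our
deformation needs no congruence condition on $q$ or $\ell$.

We now compare with functions in several variables. Following~\cite{GK}, call a
quadratic function on $\F_{2^m}^k$ \emph{multiprojective in $k$ variables} if each of
its $k$ coordinates has the form $\sum_{i,j}a_{ij}x_i\tau(x_j)$, where
$\tau\in\Aut(\F_{2^m})$ may depend on the coordinate. (Here $x_1,\dots,x_k$ are the
variables.) Gold functions, biprojective functions~\cite{GKbi} and the triprojective
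functions of~\cite{GK} are the cases $k=1,2,3$.

\begin{proposition}
Let $p=2$ and $\ell\ge24$, and let $u$ be admissible. Then $F_{\sigma,u}$ is not
CCZ-equivalent to a multiprojective function in at most four variables.
\end{proposition}

\begin{proof}
The scalars $\F_{2^m}^\times$ are automorphisms of the polar form of a multiprojective
function on $\F_{2^m}^k$. For $k\leq4$ this gives at least $q^{\ell/4}-1$
automorphisms. By Theorem~\ref{thm:class}, which is proved in Section~\ref{sec:class},
an equivalence would force $q^{\ell/4}-1\le(q^3-1)d\ell$. This is false for $d\ge2$
and $\ell\geq24$, because then $q^{\ell/4-3}\ge d\ell$.
\end{proof}

\section{Inequivalence to Gold functions}\label{sec:gold}

Lemma~\ref{lem:component} shows that ranks over $\K$ cannot separate $B_{\sigma,u}$
from the Gold maps. We use ranks over an algebraic closure instead. This is similar in
spirit to the vertex ranks of~\cite{NZ}.

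Let $\Omega\supseteq\LL$ be an algebraic closure, and let
$H=\Hom_{\F_p}(\LL,\Omega)$. By Dedekind's lemma, the elements of $\Aut(\LL)$ form an
$\Omega$-basis of $H$. Alternating biadditive maps $\LL\times\LL\to\Omega$ are elements
of $\bigwedge^2H$, that is, alternating matrices indexed by $\Aut(\LL)$. Each such
element $A$ has a rank and a row space $\supp A\subseteq H$. For an alternating
biadditive map $B\colon\LL\times\LL\to\LL$, put
\[
 \A(B)=\{\lambda\circ B:\lambda\in H\}\subseteq\textstyle\bigwedge^2H .
\]
If~\eqref{eq:equiv} holds, then the linear bijection
$M_2^*\colon\lambda\mapsto\lambda\circ M_2$ of $H$ carries $\A(B')$ onto $\A(B)$. It
preserves ranks and maps row spaces to row spaces.

Suppose that $B$ is $\K$-bilinear. Then $\A(B)$ is a direct sum of $d$ \emph{blocks},
one for each coset $\tau\langle\sigma\rangle$ in $\Aut(\LL)$. Its elements are block
diagonal matrices, so ranks add over the blocks. Inside one block we write
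$e_i=\tau\sigma^i$ and $A_i=e_i\circ B$, with $i\in\Z/\ell\Z$. For $B=B_{\sigma,u}$
and $v_i=e_i(u)\neq0$ we have
\begin{equation}\label{eq:Ai}
 A_i=e_{i+1}\wedge e_{i+2}-v_i\,e_{i-1}\wedge e_{i+1}
 +v_iv_{i-1}\,e_{i-2}\wedge e_{i-1}.
\end{equation}
Let $\ell\geq7$, and let $A=\sum_i\gamma_iA_i$ with $\gamma_i\in\Omega$. The entries
$\alpha_{r,s}$ of $A$ vanish when $r$ and $s$ have cyclic distance at least three. The
others are given by
\begin{equation}\label{eq:entries}
 \alpha_{i-1,i+1}=-v_i\gamma_i,\qquad
 \alpha_{i,i+1}=\gamma_{i-1}+v_{i+1}v_{i+2}\gamma_{i+2}.
\end{equation}
In particular, the $A_i$ are linearly independent. We write
$I=\{i:\gamma_i\neq0\}$.

\begin{lemma}\label{lem:rank2}
For $\ell\ge7$, the space $\A(B_{\sigma,u})$ has no element of rank two.
\end{lemma}

\begin{proof}
An element of rank two lies in a single block. Write it as $A=\sum\gamma_iA_i$. Its
entries have the form $\alpha_{r,s}=\det(w_r,w_s)$, for vectors $w_r$ that span
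$\Omega^2$. Call $r$ \emph{active} if row $r$ is nonzero, that is, if $w_r\neq0$. We
use two facts.
\begin{enumerate}[(a)]
\item If $\alpha_{r,s}\neq0$ and $t$ is active, then $\alpha_{r,t}\ne0$ or
$\alpha_{s,t}\neq0$.
\item If $r$ and $s$ are active and $\alpha_{r,s}=0$, then $w_r$ and $w_s$ are
proportional.
\end{enumerate}

Suppose first that $i\in I$ and $i+3\notin I$ for some $i$. Then
$\alpha_{i+1,i+2}\neq0$ by~\eqref{eq:entries}. By (a), every active index lies in
$\{i-1,\dots,i+4\}$. As $\ell\ge7$, the index $i-2$ is not active. Hence
\[
 0=\alpha_{i-2,i-1}=\gamma_{i-3}+v_{i-1}v_i\gamma_i ,
\]
which gives $\gamma_{i-3}\neq0$. But then $\alpha_{i-4,i-2}\ne0$, so $i-2$ is active,
a contradiction.

It remains to treat the case $I+3=I$. Fix $i\in I$. All indices $i+1+3k$ are active,
and consecutive ones have distance three. By (b), the vectors $w_{i+1+3k}$ are all
proportional. Since $\alpha_{i-1,i+1}\neq0$, we get $\alpha_{i-1,i+1+3k}\neq0$ for
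every $k$. If $\ell\ge8$, this fails for $k=1$, where the cyclic distance is at least
three. If $\ell=7$, it fails for $k=4$, where the entry is on the diagonal.
\end{proof}

To pass from EA- to CCZ-equivalence we need the automorphisms of the Gold maps. These
are known, and we include a short proof in the present language. Let $\GammaL(1,\LL)$
be the group of maps $x\mapsto a\rho(x)$ with $a\in\LL^\times$ and $\rho\in\Aut(\LL)$.

\begin{lemma}\label{lem:autgold}
For $\ell\ge7$ we have $\Aut(G_\sigma)\le\GammaL(1,\LL)$.
\end{lemma}

\begin{proof}
For the Gold map, $A_i=e_i\wedge e_{i+1}$. If $\gamma_i\gamma_j\neq0$ with $i,j$ at
cyclic distance at least two, then the Pfaffian of $\sum\gamma_kA_k$ on the indices
$i,i+1,j,j+1$ is $\pm\gamma_i\gamma_j\ne0$. So the elements of rank two form, in
projective space, the union of the lines $\langle A_i,A_{i+1}\rangle$ of all blocks.
The points that lie on two of these lines are the $\langle A_i\rangle$. Moreover,
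$\langle e_i\rangle=\supp A_{i-1}\cap\supp A_i$. Hence $M^*$ permutes the spaces
$\langle\tau\rangle$, $\tau\in\Aut(\LL)$, for every $M\in\Aut(G_\sigma)$. In particular,
$M=M^*(\id)$ is a multiple of a field automorphism.
\end{proof}

For quadratic APN functions, CCZ-equivalence implies EA-equivalence by a theorem of
Yoshiara~\cite{Yoshiara}. Our functions are not APN, so we use the following
substitute. Comparing the two translation groups is the approach
of~\cite{BBMN,Yoshiara}.

\begin{lemma}\label{lem:ccz}
Let $p=2$ and $n>2$. Let $F$ be a quadratic function on $\LL$ with polar form $B$.
Suppose that no component $\tr(cF)$ with $c\ne0$ is affine, and that
$\Aut(B)\le\GammaL(1,\LL)$. Then every quadratic function $G$ that is CCZ-equivalent
to $F$ is EA-equivalent to $F$.
\end{lemma}

\begin{proof}
Let $C_F$ be the space spanned by the affine Boolean functions and the components of
$F$. It has dimension $2n+1$. Define $C_G$ in the same way. The CCZ-equivalence gives
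a permutation $\psi$ of $\LL$ with $C_G\circ\psi=C_F$. Let $\Gamma$ be the group of
permutations of $\LL$ that preserve $C_F$, and let $T$ be the group of translations.
Since $F$ and $G$ are quadratic, both $T$ and $T'=\psi^{-1}T\psi$ lie in $\Gamma$.

A permutation that normalizes $T$ is affine, and a linear permutation that preserves
$C_F$ lies in $\Aut(B)$. Hence $N_\Gamma(T)\le T\rtimes\GammaL(1,\LL)$.

We claim that $T$ is the only elementary abelian subgroup of order $2^n$ in
$N_\Gamma(T)$. Let $R\neq T$ be another one. The $2$-subgroups of $\GammaL(1,\LL)$ are
cyclic, so $R\cap T$ has index two in $R$. The linear part of an element of
$R\setminus T$ is then an involution $x\mapsto a\rho(x)$ that fixes $2^{n-1}$ vectors.
Here $\rho$ has order two, so this map fixes at most $2^{n/2}$ vectors. As $n>2$, the
claim follows.

Let $P$ be a Sylow $2$-subgroup of $\Gamma$ containing $T$. By the claim, $T$ is
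characteristic in $N_P(T)$. So $N_P(T)$ is its own normalizer in the $2$-group $P$,
and therefore $N_P(T)=P$. By Sylow's theorem, $gT'g^{-1}\le P$ for some $g\in\Gamma$,
and the claim gives $gT'g^{-1}=T$. Thus $M=\psi g^{-1}$ normalizes $T$ and is affine.
Since $C_G\circ M=C_F$, the function $G\circ M$ differs from $M_1\circ F$ by an affine
function, for some linear map $M_1$. This map is bijective because
$\dim C_F=2n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gold}]
For a Gold map $G_{\sigma'}$, the space $\A(G_{\sigma'})$ contains the element
$\id\wedge\sigma'$ of rank two. By Lemma~\ref{lem:rank2}, $G_{\sigma'}$ is not
equivalent to $B_{\sigma,u}$.

Now let $p=2$, and suppose that $F_{\sigma,u}$ is CCZ-equivalent to $x^{2^k+1}$.
Comparing differential uniformities gives $\gcd(k,n)=d$. So the polar form of
$x^{2^k+1}$ is a Gold map. Its nonzero components have rank at least $\ell-2>0$ over
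$\K$, as computed in the proof of Theorem~\ref{thm:walsh}. By
Lemmas~\ref{lem:autgold} and~\ref{lem:ccz}, the two functions are EA-equivalent. This
contradicts the first part.
\end{proof}

\section{Equivalences inside the family}\label{sec:class}

We keep the notation of Section~\ref{sec:gold}. The elements of rank four now play the
role that the elements of rank two played for the Gold maps.

\begin{lemma}\label{lem:rank4}
Let $\ell\ge15$. In the projective space of $\A(B_{\sigma,u})$, the elements of rank
four form the union of the lines $\langle A_i,A_{i+1}\rangle$ of all blocks, together
with finitely many further points.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank2}, an element of rank four lies in a single block. So let
$A=\sum\gamma_iA_i\neq0$.

Suppose that $I$ contains three indices with pairwise cyclic distance at least three.
One of the three gaps between them is at least five, so we may list them as $i<j<k$
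with $i+\ell-k\geq5$. The principal submatrix on
\[
 i-1,\ i+1,\ j-1,\ j+1,\ k-1,\ k+1
\]
is then tridiagonal. Its Pfaffian is
$\alpha_{i-1,i+1}\alpha_{j-1,j+1}\alpha_{k-1,k+1}\neq0$, so $A$ has rank at least six.

If every four consecutive indices meet $I$, we can choose $i\in I$, then
$j\in I\cap[i+3,i+6]$, and then $k\in I\cap[j+3,j+6]$. Since $i+\ell-k\geq\ell-12\ge3$,
the previous paragraph applies.

It remains to consider those $A$ for which $I$ misses four consecutive indices. After
shifting the indices, we may assume that
\[
 \{0,b\}\subseteq I\subseteq[0,b],\qquad 0\le b\le\ell-5 .
\]
By~\eqref{eq:entries}, the only nonzero entry in row $-2$ is $\alpha_{-2,-1}$, and the
only nonzero entry in row $b+2$ is $\alpha_{b+2,b+1}$. We use these entries to clear
the rows and columns $-1$ and $b+1$. This shows that the rank of $A$ is four plus the
rank of the principal submatrix on the indices other than $-2,-1,b+1,b+2$.
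By~\eqref{eq:entries}, the nonzero entries of that submatrix have both indices in
$[0,b]$.

If $b\le1$, the submatrix is zero, and $A$ has rank four. Let $b\ge2$, and suppose that
the submatrix is zero. Then $\gamma_1=\dots=\gamma_{b-1}=0$ and
\[
 0=\alpha_{1,2}=\gamma_0+v_2v_3\gamma_3 .
\]
Hence $\gamma_3\ne0$, so $b=3$, and $A$ is determined up to a scalar.
\end{proof}

\begin{proposition}\label{prop:monomial}
Let $\ell\geq15$, and suppose that~\eqref{eq:equiv} holds for $B=B_{\sigma,u}$ and
$B'=B_{\sigma',u'}$. Then $\sigma'=\sigma^{\pm1}$, and there are $a,b\in\LL^\times$ and
$\rho\in\Aut(\LL)$ such that $M_2=a\rho$ and
\begin{equation}\label{eq:monomial}
 B'\bigl(a\rho(x),a\rho(y)\bigr)=b\,\rho\bigl(B(x,y)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $\Omega$ is infinite, the lines in Lemma~\ref{lem:rank4} are the only lines that
consist of elements of rank four. The points on two of these lines are the
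$\langle\tau\circ B\rangle$ with $\tau\in\Aut(\LL)$. The same holds for $B'$. Hence
there is a permutation $\pi$ of $\Aut(\LL)$ with
\[
 M_2^*\langle\tau\circ B'\rangle=\langle\pi(\tau)\circ B\rangle .
\]
The lines form one $\ell$-gon in each block, and $M_2^*$ maps $\ell$-gons to
$\ell$-gons. So for every $\tau$ there is a sign with
$\pi(\tau\sigma'^k)=\pi(\tau)\sigma^{\pm k}$ for all $k$.

By~\eqref{eq:Ai} we have $\supp A_i=\langle e_{i-2},e_{i-1},e_{i+1},e_{i+2}\rangle$,
and so
\[
 \langle e_i\rangle=\supp A_{i-2}\cap\supp A_{i+2}.
\]
It follows that $M_2^*\langle\tau\rangle=\langle\pi(\tau)\rangle$ for all $\tau$. Put
$\rho=\pi(\id)$. Taking $\tau=\id$ gives $M_2=a\rho$, and also~\eqref{eq:monomial} for
some scalar $b$. Both $a$ and $b$ lie in $\LL^\times$, because all the maps involved are
nonzero and take values in $\LL$. Finally, $\sigma'\circ M_2$ is a multiple of
$\sigma'\rho$. So $\sigma'\rho=\pi(\sigma')=\rho\sigma^{\pm1}$, and
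$\sigma'=\sigma^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
First let $\sigma'=\sigma$. Comparing coefficients shows that~\eqref{eq:monomial} is
equivalent to
\[
 a_1a_2=b,\qquad u'a_{-1}a_1=b\rho(u),\qquad
 u'u'_{-1}a_{-2}a_{-1}=b\rho(uu_{-1}).
\]
The first two equations give
\begin{equation}\label{eq:u}
 u'=\rho(u)\,a_2/a_{-1},
\end{equation}
and together they imply the third. Thus, by Proposition~\ref{prop:monomial}, the maps
$M_2$ that occur in an equivalence are exactly the maps $a\rho$ that
satisfy~\eqref{eq:u}. By Hilbert's Theorem~90 for $\sigma^3$, the quotients
$a_2/a_{-1}$ are exactly the elements of norm one over $\E$. So~\eqref{eq:u} can be
solved for $a$ if and only if $\nu(u')=\rho(\nu(u))$, and then it has $|\E|-1$
solutions. This proves (i) for $\sigma'=\sigma$. Taking $u'=u$ proves (ii).

Next let $\sigma'=\sigma^{-1}$. With subscripts still referring to $\sigma$, the
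definition~\eqref{eq:B} gives
\[
 B_{\sigma^{-1},w}=-w_0w_1\,B_{\sigma,1/w_1}\qquad(w\in\LL^\times).
\]
Here $\nu(1/w_1)$ is conjugate to $\nu(w)^{-1}$. So this case reduces to the previous
one. Proposition~\ref{prop:monomial} excludes every other $\sigma'$, which completes
the proof of (i).

Finally, $F_{\sigma,u}$ has no affine component $\tr(cF_{\sigma,u})$ with $c\ne0$, by
Theorem~\ref{thm:walsh}. So (iii) follows from (ii) and Lemma~\ref{lem:ccz}.
\end{proof}

\section{Conclusion and further notes}

Over every finite field with more than two elements, and in every dimension
$\ell\ge7$, there are nonsingular alternating maps that are not equivalent to Gold
maps. They need neither an intermediate field nor a large automorphism group. In
characteristic two they give quadratic functions with differential uniformity $2^d$,
for every $d\geq2$.

The field $\F_2$ is excluded for a simple reason. Our proofs require an operator of the
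form $z\mapsto z-u\sigma^{-1}(z)$ to be injective. When the fixed field is $\F_2$,
every such operator with $u\neq0$ has a nonzero kernel. Operators of higher order do
not have this defect.

\begin{problem}
Is there a quadratic APN function whose components are Gold components composed with
invertible operators of higher order, as in Lemma~\ref{lem:component}, and which is
not equivalent to a Gold function?
\end{problem}

The functions of~\cite{GK} are permutations when $n/d$ is odd. Their bijectivity comes
from a homogeneity that our functions lack.

\begin{problem}
Decide whether $F_{\sigma,u}$ can be CCZ-equivalent to a permutation for $\ell\ge7$,
in particular when $q=4$.
\end{problem}

\begin{problem}
Let $\ell$ be prime and let $q$ be large in terms of $\ell$. Is every nonsingular
alternating map on $\F_{q^\ell}$ equivalent to a Gold map or to some $B_{\sigma,u}$?
\end{problem}

\end{document}
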